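\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{cond}{Conditions}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}
\newtheorem*{keywords}{Keywords}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\st}{\leq_{\mathrm{st}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Balanced designs are least favourable for likelihood ratio tests of variance components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The likelihood ratio statistic for testing that several random effects have zero variance has a chi-bar-square limit. Its weights depend on the Fisher information, and therefore on the design and on unknown parameters. We determine how large this limit can be. When all the random effects of a linear model are tested, it is stochastically dominated by the limit for a balanced orthogonal design with the same mean number of observations per individual. This holds for diagonal, full and block-diagonal covariance matrices of any size, with unknown residual variance. For a subset of the random effects we obtain a sharp bound that depends on the other parameters only through one canonical correlation. In nonlinear models the balanced bound holds with an explicit curvature correction when all effects are tested, and without correction in the small-noise limit for any subset. The resulting critical values need no computation of weights from the information matrix, and they use up to twice fewer degrees of freedom than the Kodde--Palm bound. The proofs rest on a Slepian-type inequality for chi-bar-square distributions, which we derive from a new inequality for the Gaussian measure of parallel sets under linear contractions.
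\end{abstract}

\begin{keywords}
Chi-bar-square distribution, Gaussian comparison inequality, least favourable distribution, likelihood ratio test, nonlinear mixed effects models, variance components
\end{keywords}

\section{Introduction}

In a mixed effects model, deciding which parameters vary between individuals amounts to testing that part of a covariance matrix vanishes. The null value lies on the boundary of the parameter space, so the likelihood ratio test (LRT) statistic does not have a chi-square limit. Following \cite{Cher54}, \cite{Sha85} and \cite{Self87}, the limit is a mixture of chi-square distributions, called a chi-bar-square distribution. \cite{SL94} applied this theory to linear mixed models. \cite{BCK19} obtained the limit for any subset of the random effects in linear and nonlinear models, and identified the cone that governs it.

For one tested variance the weights of the mixture are $1/2$ and $1/2$. For two or more they depend on the Fisher information. They are binomial when the tested variances have uncorrelated efficient scores \citep{Self87}. For a full covariance matrix, the balanced case was studied by \cite{AAO86} and \cite{Kur93}. In general one must estimate the information matrix and then simulate the weights. \cite{BCK19} single out the computation of this matrix as an obstacle for high-dimensional random effects.

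The alternative is to bound the limit. With $d$ constrained parameters it is dominated by the mixture $\frac12\chi^2_{d-1}+\frac12\chi^2_d$ \citep{Per69,KP86}, and this bound is used in current software \citep{BK20}. It cannot be improved if the information is arbitrary. However, its mean is $d-\frac12$, whereas the classical balanced distributions have mean $d/2$. Sharper bounds are known for particular cones, such as the simple order \citep{RW82}.

Several recent papers study chi-bar-square distributions further. \cite{Con26} differentiates the critical value with respect to the information, and compares the strata of a rank hypothesis at fixed information. \cite{FW26} prove that the weights are log-concave. \cite{Kab26} proves that circular cones are extremal in convex order among cones with a given mean. These results do not order the tail probabilities of a given test across designs. To our knowledge it was not known whether the balanced distributions remain valid for unbalanced data.

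We show that they do, once the estimation of the other parameters is accounted for. The main result is a comparison inequality. If the scores for the variances of the tested effects are at least as correlated as in a reference model, then the LRT limit is stochastically smaller than in that model. In linear models, Jensen's inequality shows that imbalance can only increase these correlations. The comparison has the form of the inequality of \cite{Sle62}, but it concerns the norm of a projection on a cone, and it covers the cone of positive semi-definite matrices.

Section~\ref{sec:model} describes the model. Section~\ref{sec:test} states the bounds and applies them to mixed models. Section~\ref{sec:practical} explains how to compute the critical values, and Section~\ref{sec:discussion} discusses the scope of the results. The proofs are in the Appendix.

\section{Nonlinear mixed effects model}\label{sec:model}

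\subsection{Description}

For $1\le i\le N$ we observe a vector $y_i\in\R^{J_i}$ given by
\begin{equation}\label{eq:model}
y_i=g(\varphi_i,x_i)+\varepsilon_i,\qquad
\varphi_i\sim\mathcal N_p(\beta,\Gamma),\qquad
\varepsilon_i\sim\mathcal N(0,\sigma^2I_{J_i}),
\end{equation}
where the $x_i$ are known covariates and all the $\varphi_i$ and $\varepsilon_i$ are independent. The matrix $\Gamma$ is block-diagonal with prescribed blocks, which includes the diagonal and the full structures. We write $\avg$ for the average over $i$, and put $\bar J=\avg J_i$. We assume that $\bar J>p$.

\subsection{Examples}

\subsubsection{Linear model}
Here
\begin{equation}\label{eq:linear}
y_i=X_i\beta+Z_i\varphi_i+\varepsilon_i,\qquad \varphi_i\sim\mathcal N_p(0,\Gamma),
\end{equation}
and $\beta$ may have any dimension. We call the design \emph{balanced orthogonal} if $J_i=J$ and $Z_i^tZ_i=I_p$ for all $i$.

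\subsubsection{Crossed and nested factors}
Our results also apply to the linear model with $n$ observations and $K$ grouping factors,
\begin{equation}\label{eq:crossed}
y=X\beta+\sum_{k=1}^K\sum_{i=1}^{N_k}Z_{ki}\varphi_{ki}+\varepsilon,\qquad
\varphi_{ki}\sim\mathcal N_{r_k}(0,\Gamma^{(k)}),\quad \varepsilon\sim\mathcal N(0,\sigma^2I_n),
\end{equation}
where the $\varphi_{ki}$ and $\varepsilon$ are independent and the matrices $Z_{ki}$ are arbitrary.

\section{Variance components testing}\label{sec:test}

\subsection{Description of the testing procedure}

Split $\varphi_i=(\varphi_{i1},\varphi_{i2})$ into $s=p-r$ untested and $r$ tested effects. Split $\Gamma$ accordingly into $\Gamma_1$, $\Gamma_{12}$ and $\Gamma_2$. The null hypothesis is $\Gamma_2=0$, $\Gamma_{12}=0$. Let $\ell$ be the number of entries of $\Gamma_{12}$ that the block structure leaves free. Thus $\ell=0$ for diagonal $\Gamma$ and $\ell=rs$ for full $\Gamma$.

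\begin{cond}\label{cond:reg}
At the true parameter, which satisfies the null hypothesis:
\begin{enumerate}
\item $\Gamma_1$ and the Fisher information matrix are positive definite, and $\sigma>0$;
\item $g$ is twice continuously differentiable in $\varphi$, and its first two derivatives at $(\varphi_{i1},\beta_2)$ have finite moments of all orders;
\item the scores, one-sided for $\Gamma_2$, can be computed by differentiating under the integral sign.
\end{enumerate}
\end{cond}

The matrix $\Gamma_2$ belongs to the space $\V$ of symmetric block-diagonal $r\times r$ matrices with given block sizes $r_1,\dots,r_K$. We equip $\V$ with the inner product $\ip{\Delta}{\Delta'}=\tr(\Delta\Delta')$ and its norm $|\cdot|$, and put $d=\dim\V$. Let $\C\subset\V$ be the cone of positive semi-definite matrices. The symbol $\preceq$ denotes the order of quadratic forms, both for matrices in $\V$ and for self-adjoint operators on $\V$. For $a,b\in\V$, the operator $a\otimes b$ is $\Delta\mapsto\ip{b}{\Delta}a$.

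Let $\Phi$ be the \emph{efficient information} for $\Gamma_2$. This is the covariance operator of the score for $\Gamma_2$ after regression on the scores of all the other parameters, including $\Gamma_{12}$. It is a positive definite operator on $\V$.

\begin{definition}
For a closed convex cone $\mathcal K$ in a Euclidean space and a positive definite operator $\Phi$, let
\[
\Lambda(\mathcal K,\Phi)=\max_{\Delta\in\mathcal K}\bigl\{2\ip{\Delta}{S}-\ip{\Delta}{\Phi\Delta}\bigr\},\qquad S\sim\mathcal N(0,\Phi).
\]
Its law is the chi-bar-square distribution $\bar\chi^2(\Phi^{-1},\mathcal K)$. We write $\Lambda(\Phi)=\Lambda(\C,\Phi)$.
\end{definition}

Under the regularity conditions of \citet[Theorem~1]{BCK19}, the statistic $LRT_N$ converges in distribution to the difference of the squared distances from a Gaussian vector to two tangent cones, in the information metric. The null cone is a linear space $T_0$, and the other is $T_0\oplus\R^\ell\oplus\C$. Projecting first on $T_0\oplus\R^\ell$ and then on its orthogonal complement gives
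\begin{equation}\label{eq:limit}
LRT_N\xrightarrow{d}\chi^2_\ell+\Lambda(\Phi),
\end{equation}
with independent terms. Here $\Phi$ is the limiting efficient information per individual. It remains to bound $\Lambda(\Phi)$.

For every invertible linear map $T$ with adjoint $T^*$, the definition gives
\begin{equation}\label{eq:change}
\Lambda(\mathcal K,T^*\Phi T)\overset{d}{=}\Lambda(T\mathcal K,\Phi).
\end{equation}
The law of $\Lambda(\Phi)$ is therefore unchanged if $\Phi$ is multiplied by a positive constant. It is also unchanged by $T\Delta=M\Delta M^t$ with $M$ invertible and block-diagonal, that is, by a linear change of the tested effects within each block. We call these operations \emph{normalizations}. The law is continuous in $\Phi$, so bounds proved for each finite design pass to the limit $N\to\infty$.

\subsection{Least favourable distributions}

A \emph{block vector} is a vector of $\R^r$ supported in one block. For block vectors $u,v$ we write
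\[
\Phi[u,v]=\ip{uu^t}{\Phi(vv^t)}.
\]
This is the covariance between the scores for the variance directions $uu^t$ and $vv^t$. These matrices generate $\C$, and $\C$ is self-dual. Hence an operator $\Psi$ maps $\C$ into itself if and only if $\Psi[u,v]\ge0$ for all block vectors.

For $b\in\C$ with $|b|<1$, our reference distribution is that of
\[
\Lambda_b=\Lambda(\Id-b\otimes b).
\]
In particular $\Lambda_0$ is the sum of the squared positive eigenvalues of a standard Gaussian element of $\V$. Its law is the binomial mixture in the diagonal case, and the distribution of \cite{Kur93} in the full case. We write $X\st Y$ if $P(X>t)\le P(Y>t)$ for all $t$.

\begin{theorem}\label{th:main}
Let $b\in\C$ with $|b|<1$, and let $\Phi$ be positive definite. Assume that, after a normalization,
\begin{equation}\label{eq:order}
\Phi[u,v]\ \ge\ (u^tv)^2-(u^tbu)(v^tbv)\qquad\text{for all block vectors }u,v.
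\end{equation}
Then $\Lambda(\Phi)\st\Lambda_b$.
\end{theorem}

The bound is attained when \eqref{eq:order} is an equality. The next result applies to every positive definite $\Phi$, since one can always take $\Psi$ to be a multiple of $\Id$.

\begin{theorem}\label{th:rho}
Let $\Phi$ be positive definite. Let $\Psi$ be a self-adjoint operator that maps $\C$ into itself and satisfies $(1-\rho^2)\Psi\preceq\Phi\preceq\Psi$ for some $0\le\rho<1$. Then, for all $t\ge0$,
\begin{equation}\label{eq:rho}
P(\Lambda(\Phi)>t)\le\sup_{b\in\C,\ |b|=\rho}P(\Lambda_b>t).
\end{equation}
In particular, $\Lambda(\Phi)\st\Lambda_0$ whenever $\Phi[u,v]\ge0$ for all block vectors.
\end{theorem}

The choice $\Psi=\Id$, $\Phi=\Id-b\otimes b$ shows that \eqref{eq:rho} is best possible. By rotation invariance the supremum can be restricted to diagonal $b$.

Both theorems follow from a comparison that holds for arbitrary cones.

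\begin{theorem}\label{th:comp}
Let $\mathcal K$ be a closed convex cone with nonempty interior, let $\Phi$ be positive definite and let $t>0$. There is a point $m$ in the interior of $\mathcal K$ such that
\[
P(\Lambda(\mathcal K,\Phi)>t)\le P(\Lambda(\mathcal K,\Phi')>t)
\]
for every self-adjoint $\Phi'$ with $\Phi'\succeq\Phi$ and $\Phi'm=\Phi m$.
\end{theorem}

We outline the arguments here and give the details in the Appendix. After whitening, the acceptance region $\{\Lambda\le t\}$ is a parallel set of the polar cone. Increasing the information contracts the polar cone. We show that a linear contraction cannot increase the Gaussian measure of a parallel set, except by moving it closer to the origin. Fixing the direction $m$ of the Gaussian barycentre rules out this exception, and Theorem~\ref{th:comp} follows. A Perron--Frobenius argument then shows that any operator preserving $\C$ lies below an operator $\Delta\mapsto W\Delta W$ that agrees with it at $m$. The latter is the identity up to a normalization, which leads to Theorems~\ref{th:main} and~\ref{th:rho}.

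\begin{rem}\label{rem:slepian}
In the diagonal case, $\C=\R_+^r$ and the reference can be more general. If $\Phi$ and $\Phi_0$ are positive definite matrices, $\Phi_0$ has nonpositive off-diagonal entries and $\Phi\ge\Phi_0$ entrywise, then $\Lambda(\Phi)\st\Lambda(\Phi_0)$. This is proved along with Theorem~\ref{th:main}.
\end{rem}

\subsection{Application to mixed effects models}

We first consider any of the linear models above. Let $V$ be the null covariance matrix of the data, and let $A(\Delta)$ be the term added to it by $\Gamma_2=\Delta$. Before regression on the other scores, the information for $\Gamma_2$ is
\[
\ip{\Delta}{\Psi\Delta'}=\tfrac12\tr\{V^{-1}A(\Delta)V^{-1}A(\Delta')\}.
\]
This is nonnegative for $\Delta,\Delta'\in\C$, because $A(\Delta)$ and $A(\Delta')$ are positive semi-definite. Theorem~\ref{th:rho} therefore gives the following result.

\begin{cor}\label{cor:rho}
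In a linear mixed model with any design and any set of tested effects, \eqref{eq:rho} holds with $\rho$ equal to the largest canonical correlation between the score for $\Gamma_2$ and the scores of the other parameters.
\end{cor}

Theorem~\ref{th:main} gives explicit bounds. For \eqref{eq:model}, let $D_i=(D_{i1},D_{i2})$ be the Jacobian matrix of $g(\cdot,x_i)$ at $(\varphi_{i1},\beta_2)$. For \eqref{eq:linear}, write $Z_i=(Z_{i1},Z_{i2})$.

\begin{prop}\label{prop:models}
Assume Conditions~\ref{cond:reg}. In each of the following cases, \eqref{eq:order} holds after a normalization with $b=\sqrt c\,I_r$. Theorem~\ref{th:main} then applies provided that $rc<1$.
\begin{enumerate}
\item[(a)] \emph{Nonlinear model, $r=p$.} Let $(h_i(u))_i$ be the residual of the least squares regression of the stacked second derivatives $\partial_u^2g(\beta,x_i)$ on the stacked matrices $D_i$. Then
\[
c=\frac1{\bar J}+\frac{\sigma^2\kappa^2}{2},\qquad
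\kappa^2=\max_u\frac{\avg|h_i(u)|^2}{(\avg|D_iu|^2)^2},
\]
where the maximum is over nonzero block vectors.

\item[(b)] \emph{Linear model, any $r$.} Assume that each $Z_{i1}$ has rank $s$, and let $P_i$ be the orthogonal projection on its columns. Put $V_i=\sigma^2I+Z_{i1}\Gamma_1Z_{i1}^t$. Then
\[
c=\frac1{\bar J-s}+2\eta,\qquad
\eta=\max_{j,u}\frac{|P_jV_j^{-1/2}Z_{j2}u|^2}{\avg|V_i^{-1/2}Z_{i2}u|^2},
\]
where the maximum is over individuals $j$ and nonzero block vectors $u$.

\item[(c)] \emph{Nonlinear model, any $r$, small noise.} Put $g_i(w)=g((w,\beta_2),x_i)$. Assume that, for each $i$ and almost every $w$, the Jacobian of $g_i$ at $w$ has rank $s$ and $\inf_{|w'-w|\ge\delta}|g_i(w')-g_i(w)|>0$ for all $\delta>0$. Assume also that $D_i$ has rank $p$ almost surely for at least one $i$. As $\sigma\to0$ with everything else fixed, $\sigma^4\Phi$ converges to a positive definite operator. The conclusion holds for this limit, with
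\[
c=\frac1{\bar J-s}.
\]
\end{enumerate}
\end{prop}

Up to scaling, $\kappa$ is the intrinsic curvature of \cite{BW80}. It vanishes for linear models, and $\kappa^2$ is divided by $k$ when every measurement is repeated $k$ times. In case (c), the condition $rc<1$ is just $\bar J>p$, and the bound involves neither $g$ nor the covariates nor the parameters.

\begin{cor}\label{cor:balanced}
In the linear model \eqref{eq:linear}, assume that all the random effects are tested. More generally, assume that $Z_{i1}$ has rank $s$ and $Z_{i1}^tZ_{i2}=0$ for all $i$. Then
\[
\Lambda(\Phi)\st\Lambda_b,\qquad b=(\bar J-s)^{-1/2}I_r,
\]
with equality in distribution for a balanced orthogonal design. Such a design is therefore least favourable, at every level, among these designs with the same $\bar J$.
\end{cor}

\begin{cor}\label{cor:crossed}
In model \eqref{eq:crossed}, test that all the $\Gamma^{(k)}$ vanish, and assume that $\sum_kr_kN_k<n$. Then $\Lambda(\Phi)\st\Lambda_b$, where the $k$-th block of $b$ is $\sqrt{N_k/n}\,I_{r_k}$.
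\end{cor}

Suppose that \eqref{eq:limit} holds and that $\Lambda(\Phi)\st\Lambda_b$. For $\alpha<1/2$, the test that rejects above the $(1-\alpha)$ quantile of $\chi^2_\ell+\Lambda_b$ then has asymptotic level at most $\alpha$. In the setting of Corollary~\ref{cor:balanced} with integer $\bar J$, no smaller critical value has this property for all designs.

\section{Practical implementation}\label{sec:practical}

\subsection{Computation of the bound}

Let $G$ be a standard Gaussian element of $\V$. Within each block, its diagonal entries have variance $1$ and its off-diagonal entries have variance $1/2$. Then
\[
S=G-\frac{\ip{b}{G}}{1+\sqrt{1-|b|^2}}\,b
\]
has covariance $\Id-b\otimes b$. Writing $\ip{b}{\Delta}^2=\max_\theta\{2\theta\ip{b}{\Delta}-\theta^2\}$ gives
\[
\Lambda_b=\max_{\theta\in\R}\bigl\{|(S+\theta b)_+|^2-\theta^2\bigr\},
\]
where $(\cdot)_+$ sets the negative eigenvalues to zero. For $b=\sqrt c\,I_r$, one draw needs one eigenvalue computation and one concave maximization over $\theta$. The model itself is not involved.

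The variable $\Lambda_0$ has mean $d/2$, by self-duality. As $c$ increases to $1/r$, the cone $(\Id-b\otimes b)^{1/2}\C$ increases to a half-space, and $\Lambda_b$ tends to $\frac12\chi^2_{d-1}+\frac12\chi^2_d$. The Kodde--Palm bound thus corresponds to the extreme case $\bar J\downarrow p$ in Corollary~\ref{cor:balanced}.

\subsection{Weights and critical values when $r=2$}

For a diagonal matrix, the cone is a planar sector of angle $\omega=\cos^{-1}\{-c/(1-c)\}$. The weights of $\chi^2_0,\chi^2_1,\chi^2_2$ are $\frac12-\frac{\omega}{2\pi}$, $\frac12$ and $\frac{\omega}{2\pi}$.

For a full matrix, the cone is circular with half-angle $\omega$, where $\tan\omega=(1-2c)^{-1/2}$. The weights of $\chi^2_0,\dots,\chi^2_3$ are
\[
\tfrac12(1-\sin\omega),\qquad\tfrac12\cos\omega,\qquad\tfrac12\sin\omega,\qquad\tfrac12(1-\cos\omega).
\]
The case $c=1/3$ is the balanced example of \cite{Con26}. Table~\ref{tab:crit} lists some critical values.

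\begin{table}[h]
\centering
\caption{Critical values at level $0.05$ for $r=2$ and $\ell=0$. For a linear model in which both effects are tested, $c=1/\bar J$.}\label{tab:crit}
\begin{tabular}{|c|ccc|c|}
\hline
$\Gamma_2$ & $c=0$ & $c=1/10$ & $c=1/5$ & Kodde--Palm\\
\hline
diagonal & 4.23 & 4.31 & 4.40 & 5.14\\
full & 5.48 & 5.63 & 5.81 & 7.05\\
\hline
\end{tabular}
\end{table}

The gain grows with the dimension. For ten uncorrelated random effects and $c=0$, the critical value is $11.80$ instead of $17.67$.

\section{Discussion}\label{sec:discussion}

The limit found by \cite{BCK19} depends on the whole information matrix, but its worst case depends on one number in each setting treated above. In linear models with all effects tested, that number is the mean number of observations per individual. The classical balanced distributions, adjusted for the residual variance, can therefore be used for any such design.

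Our results concern the limiting distribution, and they make no claim about finite samples. They assume that the untested variances are positive and that the information is nonsingular; see \cite{GBK24} for a bootstrap without these assumptions. For a strongly unbalanced design the bound may be conservative, and estimated weights may then give more power. We do not know whether the supremum in \eqref{eq:rho} is attained at a multiple of $I_r$ for the diagonal and full structures.

\section{Appendix}

Throughout, $\gamma$ is the standard Gaussian measure on a Euclidean space, $Z$ has law $\gamma$, and $\B$ is the closed unit ball. We use the theorem of \cite{Pre73}: integrating a log-concave function over some of its variables gives a log-concave function of the others.

\subsection{Parallel sets and linear contractions}

The following lemma is the main step. It is a Gaussian counterpart of the monotonicity of intrinsic volumes under linear contractions \citep{PP13}. The weight $w$ in its proof is, when $L$ is a cone, the integrand of the Wills functional of the polar cone \citep{Had75}.

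\begin{lemma}\label{lem:contract}
Let $\mathcal D$ be a nonempty closed convex set and let $\varrho>0$. Let $A$ be self-adjoint with $0\prec A\preceq\Id$, and let $H$ be the range of $\Id-A$. Then
\[
\gamma(A\mathcal D+\varrho\B)\le\sup_{\tau\in H}\gamma(\mathcal D+\tau+\varrho\B).
\]
\end{lemma}

\begin{proof}
It suffices to treat compact $\mathcal D$, since $A\mathcal D+\varrho\B$ is the increasing union of the sets $A(\mathcal D\cap j\B)+\varrho\B$.

\paragraph{Smoothing}
Fix $\delta>0$. Let $k$ be the symmetric triangular probability density on $[\varrho,\varrho+\delta]$, and put $f(a)=\int_a^\infty k$. For a nonempty compact convex set $L$, define $F(L)=Ef(\dist(Z,L))$. Then
\begin{equation}\label{eq:sandwich}
\gamma(L+\varrho\B)\le F(L)\le\gamma(L+(\varrho+\delta)\B).
\end{equation}
Let $\pi(z)$ be the nearest point to $z$ in $L$. Put $\zeta(z)=|z-\pi(z)|$, and $\nu(z)=(z-\pi(z))/\zeta(z)$ when $\zeta(z)>0$. Fix a unit vector $e$, and let a subscript $e$ denote the component along $e$.

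\paragraph{A consequence of log-concavity}
We claim that, with all functions evaluated at $Z$,
\begin{equation}\label{eq:key}
E[k(\zeta)\nu_e]=0\quad\Longrightarrow\quad E[k(\zeta)\nu_e\pi_e]\ge0.
\end{equation}
Define
\[
h(z)=\int_{\zeta(z)}^\infty k(a)\exp(-a^2/2)\,da,\qquad
w(z)=\exp\Bigl\{-\frac{|z|^2-\zeta(z)^2}{2}\Bigr\}.
\]
By Pr\'ekopa's theorem, $h$ is a nonincreasing log-concave function of the convex function $\zeta$. Hence $h$ is log-concave. It is also $C^1$, with compact support. Next,
\[
\frac{|z|^2-\zeta(z)^2}{2}=\max_{x\in L}\Bigl\{\ip{z}{x}-\frac{|x|^2}{2}\Bigr\}.
\]
So $w$ is log-concave and $C^1$, with $\nabla w=-w\pi$.

By Pr\'ekopa's theorem again, $q(\lambda)=\int h(z+\lambda e)w(z)\,dz$ is log-concave, and $q(0)>0$. Since $q'(\lambda)=\int\partial_eh(z)\,w(z-\lambda e)\,dz$, the function $q$ is $C^2$ and
\[
q'(0)=\int(\partial_eh)\,w\,dz,\qquad q''(0)=\int(\partial_eh)\,w\,\pi_e\,dz.
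\]
Moreover $(\partial_eh)\,w=-k(\zeta)\nu_e\exp(-|z|^2/2)$. The hypothesis of \eqref{eq:key} therefore says that $q'(0)=0$. A log-concave function is maximal at such a point, so $q''(0)\le0$. This is the conclusion of \eqref{eq:key}.

\paragraph{Contraction in one direction}
For $a>0$, let $A_a$ multiply the component along $e$ by $a$ and fix $e^\perp$. For $\lambda\in\R$, put $L=A_a\mathcal D+\lambda e$ and $\psi(a,\lambda)=F(L)$. We have $\zeta(z)^2=\min_{x\in\mathcal D}|z-A_ax-\lambda e|^2$. The minimizer is unique and continuous in $(z,a,\lambda)$. By the envelope theorem, $\zeta$ is $C^1$ where it is positive, with
\[
\partial_\lambda\zeta=-\nu_e,\qquad a\,\partial_a\zeta=-\nu_e(\pi_e-\lambda).
\]
Consequently $\psi$ is $C^1$, and
\[
\partial_\lambda\psi=E[k(\zeta)\nu_e],\qquad
a\,\partial_a\psi=E[k(\zeta)\nu_e(\pi_e-\lambda)].
\]
By \eqref{eq:key}, $\partial_a\psi\ge0$ wherever $\partial_\lambda\psi=0$.

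The function $\psi$ is positive and tends to $0$ as $|\lambda|\to\infty$, locally uniformly in $a$. Hence $M(a)=\max_\lambda\psi(a,\lambda)$ is attained and is continuous in $a$. If $\lambda_0$ is a maximizer at $a_0$, then
\[
\liminf_{a\downarrow a_0}\frac{M(a)-M(a_0)}{a-a_0}\ge\partial_a\psi(a_0,\lambda_0)\ge0.
\]
A continuous function with this property at every point is nondecreasing. Thus, for every nonempty compact convex $\mathcal D$ and $0<a\le1$,
\begin{equation}\label{eq:onedir}
F(A_a\mathcal D)\le\sup_{\lambda\in\R}F(\mathcal D+\lambda e).
\end{equation}

\paragraph{Conclusion}
The operator $A$ is a product of maps $A_a$ along orthonormal eigenvectors $e\in H$. Each of these maps $H$ onto itself. Applying \eqref{eq:onedir} to translates by elements of $H$, one factor at a time, gives
\[
F(A\mathcal D)\le\sup_{\tau\in H}F(\mathcal D+\tau).
\]
By \eqref{eq:sandwich}, $\gamma(A\mathcal D+\varrho\B)\le\sup_{\tau\in H}\gamma(\mathcal D+\tau+(\varrho+\delta)\B)$. The Gaussian density is bounded, and the volume of $(\mathcal D+(\varrho+\delta)\B)\setminus(\mathcal D+\varrho\B)$ tends to $0$ with $\delta$. Letting $\delta\to0$ proves the lemma.
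\end{proof}

\subsection{Proof of Theorem \ref{th:comp}}

By \eqref{eq:change} we may assume that $\Phi=\Id$. The hypotheses on $\Phi'$ are preserved by this change of coordinates. Let $\mathcal K^\circ=\{z:\ip{z}{\Delta}\le0\text{ for all }\Delta\in\mathcal K\}$ be the polar cone. By Moreau's decomposition, $\Lambda(\mathcal K,\Id)=\dist(Z,\mathcal K^\circ)^2$. Hence
\[
P(\Lambda(\mathcal K,\Id)\le t)=\gamma(L),\qquad L=\mathcal K^\circ+\sqrt t\,\B.
\]
The function $\tau\mapsto\log\gamma(L+\tau)$ is smooth, and it is concave by Pr\'ekopa's theorem. Let $m$ be its gradient at $0$. Then
\begin{equation}\label{eq:tangent}
\log\gamma(L+\tau)\le\log\gamma(L)+\ip{m}{\tau}\qquad\text{for all }\tau.
\end{equation}

We check that $m$ is interior to $\mathcal K$. Let $z\in\mathcal K^\circ$ be nonzero. Since $L+z\subset L$, we have $L\subset L-z$. As $\mathcal K$ spans the space, some $\Delta\in\mathcal K$ has $\ip{\Delta}{z}<0$. The supremum of $\ip{\Delta}{\cdot}$ is finite on $L$ and strictly larger on $L-z$, so the inclusion is strict. Both sets are closed and convex with nonempty interior, so $\gamma(L-z)>\gamma(L)$. By \eqref{eq:tangent}, $\ip{m}{z}<0$. This holds for every nonzero $z\in\mathcal K^\circ$, which means that $m$ is interior to $\mathcal K$.

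Now let $\Phi'\succeq\Id$ with $\Phi'm=m$, and put $A=(\Phi')^{-1/2}$. Then $0\prec A\preceq\Id$ and $Am=m$. The range $H$ of $\Id-A$ is therefore orthogonal to $m$. The polar cone of $A^{-1}\mathcal K$ is $A\mathcal K^\circ$. By \eqref{eq:change}, Lemma~\ref{lem:contract} and \eqref{eq:tangent},
\[
P(\Lambda(\mathcal K,\Phi')\le t)=\gamma(A\mathcal K^\circ+\sqrt t\,\B)\le\sup_{\tau\in H}\gamma(L+\tau)=\gamma(L).
\]
\hfill$\square$

\subsection{Proof of Theorem \ref{th:main}}

We need two lemmas. The matrix $W$ in the first one is the scaling point of \cite{NT97}.

\begin{lemma}\label{lem:perron}
Let $\Psi$ be a self-adjoint operator that maps $\C$ into itself. Let $m\in\V$ be such that $m\succ0$ and $\Psi m\succ0$. There is a positive definite $W\in\V$ such that the operator $R\Delta=W\Delta W$ satisfies $Rm=\Psi m$ and $R\succeq\Psi$. If $\Psi m\succeq m$, then $W\succeq I_r$.
\end{lemma}

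\begin{proof}
Take
\[
W=m^{-1/2}\bigl\{m^{1/2}(\Psi m)m^{1/2}\bigr\}^{1/2}m^{-1/2}.
\]
Then $WmW=\Psi m$. The last assertion follows because the matrix square root is monotone.

The operators $R^{\pm1/2}\Delta=W^{\pm1/2}\Delta W^{\pm1/2}$ preserve $\C$. So $\tilde\Psi=R^{-1/2}\Psi R^{-1/2}$ is self-adjoint, maps $\C$ into itself and fixes $\tilde m=R^{1/2}m\succ0$. Every $\Delta\in\V$ satisfies $-a\tilde m\preceq\Delta\preceq a\tilde m$ for some $a>0$. The same inequalities then hold for $\tilde\Psi^j\Delta$ for all $j$. The powers of $\tilde\Psi$ are thus bounded, so its eigenvalues lie in $[-1,1]$. Hence $\Psi\preceq R$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $(\Phi_a)_{0\le a\le1}$ be a $C^1$ path of positive definite operators, with derivative $\dot\Phi_a$. If $\Phi_a^{-1}$ and $-\dot\Phi_a$ map $\C$ into itself for all $a$, then $\Lambda(\Phi_0)\st\Lambda(\Phi_1)$.
\end{lemma}

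\begin{proof}
Solve $\dot T_a=-\frac12\Phi_a^{-1}\dot\Phi_aT_a$ with $T_0=\Id$. The solution is invertible. Every term of its Picard series maps $\C$ into itself, so $T_1\C\subset\C$. Differentiation shows that $T_a^*\Phi_aT_a$ is constant. By \eqref{eq:change}, $\Lambda(\C,\Phi_0)\overset d=\Lambda(T_1\C,\Phi_1)\le\Lambda(\C,\Phi_1)$.
\end{proof}

\paragraph{Reduction to a rank-one perturbation}
By right continuity it suffices to compare the tails at a fixed $t>0$. Let $m\succ0$ be given by Theorem~\ref{th:comp}, and put $\Psi=\Phi+b\otimes b$. By \eqref{eq:order}, $\Psi-\Id$ maps $\C$ into itself. Hence $\Psi$ does too, and $\Psi m\succeq m$. Lemma~\ref{lem:perron} provides $R$, with $W\succeq I_r$.

The operator $\Phi'=R-b\otimes b$ satisfies $\Phi'\succeq\Phi$ and $\Phi'm=\Phi m$. By Theorem~\ref{th:comp},
\[
P(\Lambda(\Phi)>t)\le P(\Lambda(\Phi')>t).
\]
The normalization $T=R^{-1/2}$ turns $\Phi'$ into $\Id-b'\otimes b'$, where $b'=W^{-1/2}bW^{-1/2}$. Block by block, $b'$ is orthogonally similar to $b_0=b^{1/2}W^{-1}b^{1/2}$. So $\Lambda(\Phi')\overset d=\Lambda_{b_0}$. Since $W\succeq I_r$, we have $0\preceq b_0\preceq b$.

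\paragraph{Monotonicity in $b$}
Put $b_a=b_0+a(b-b_0)$ and $\Phi_a=\Id-b_a\otimes b_a$. From $0\preceq b_a\preceq b$ we get $|b_a|\le|b|<1$. The operators
\[
\Phi_a^{-1}=\Id+\frac{b_a\otimes b_a}{1-|b_a|^2},\qquad
-\dot\Phi_a=(b-b_0)\otimes b_a+b_a\otimes(b-b_0)
\]
map $\C$ into itself. Lemma~\ref{lem:path} gives $\Lambda_{b_0}\st\Lambda_b$, which proves the theorem. \hfill$\square$

\paragraph{Proof of Remark \ref{rem:slepian}}
After multiplying both matrices by the same constant, write $\Phi_0=\Id-Q$ with $Q\ge0$ entrywise. Apply the first step above to $\Psi=\Phi+Q$. It bounds the tail of $\Lambda(\Phi)$ at $t$ by that of $\Lambda(R-Q)$, where $R$ is diagonal with entries at least $1$. The matrices $(1-a)R+a\,\Id-Q$ are positive definite with nonpositive off-diagonal entries, so their inverses are entrywise nonnegative. Lemma~\ref{lem:path} applies to this path, which ends at $\Phi_0$. \hfill$\square$

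\subsection{Proof of Theorem \ref{th:rho}}

Fix $t>0$ and take $m$ from Theorem~\ref{th:comp}. The operator $\Psi$ is invertible and maps $\C$ into itself, so it maps interior points to interior points. Thus $\Psi m\succ0$, and Lemma~\ref{lem:perron} provides $R$.

Put $Q=\Psi-\Phi$, so that $0\preceq Q\preceq\rho^2\Psi\preceq\rho^2R$. Let $a=Qm/\ip{m}{Qm}^{1/2}$, with $a=0$ if $Qm=0$. Then $(a\otimes a)m=Qm$, and $a\otimes a\preceq Q$ by the Cauchy--Schwarz inequality. Hence $\Phi'=R-a\otimes a$ satisfies $\Phi'\succeq\Phi$ and $\Phi'm=\Phi m$. With $a'=R^{-1/2}a$, Theorem~\ref{th:comp} and \eqref{eq:change} give
\[
P(\Lambda(\Phi)>t)\le P(\Lambda(\Id-a'\otimes a')>t).
\]
Also $a'\otimes a'\preceq\rho^2\,\Id$, so $|a'|\le\rho$.

Replace the eigenvalues of $a'$ by their absolute values, and then add a nonnegative multiple of $I_r$ so that the resulting matrix $b\in\C$ has norm $\rho$. Then $|u^ta'u|\le u^tbu$ for all $u$. So $\Id-a'\otimes a'$ satisfies \eqref{eq:order}, and Theorem~\ref{th:main} gives \eqref{eq:rho}. The case $t=0$ follows by letting $t\downarrow0$. For the last assertion, take $\Psi=\Phi$ and $\rho=0$. \hfill$\square$

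\subsection{Proof of Proposition \ref{prop:models}}

In each case we use positive semi-definite $r\times r$ matrices $W_i$, possibly random, whose mean $\bar W=\avg EW_i$ has positive definite diagonal blocks. We normalize these blocks to identity matrices. For block vectors $u,v$, Jensen's inequality then gives
\begin{equation}\label{eq:jensen}
\avg E(u^tW_iv)^2\ge(u^t\bar Wv)^2\ge(u^tv)^2,\qquad u^t\bar Wu=|u|^2.
\end{equation}
The second inequality is an equality if $u$ and $v$ lie in the same block. Otherwise $u^tv=0$.

\paragraph{The scores}
Put $\xi_i=\varepsilon_i/\sigma$. The derivative of a Gaussian expectation in the covariance direction $uu^t$ is the expectation of $\frac12\partial_u^2$ applied to the integrand. Hence the score of individual $i$ in the tested direction $uu^t$ is the conditional expectation, given $y_i$, of
\begin{equation}\label{eq:score}
\frac1{2\sigma^2}\Bigl\{(\xi_i^tD_{i2}u)^2-|D_{i2}u|^2+\sigma\,\xi_i^t\,\partial_u^2g((\varphi_{i1},\beta_2),x_i)\Bigr\}.
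\end{equation}
Up to constant factors, the other scores are the conditional expectations of:
\begin{itemize}
\item $|\xi_i|^2-J_i$, for $\sigma^2$;
\item $D_{i2}^t\xi_i$, for $\beta_2$;
\item products of entries of $\Gamma_1^{-1}(\varphi_{i1}-\beta_1)$ and of $D_{i2}^t\xi_i$, for $\Gamma_{12}$, after an integration by parts in $\varphi_{i1}$;
\item the usual Gaussian scores of $\varphi_{i1}$, for $\beta_1$ and $\Gamma_1$.
\end{itemize}

\paragraph{Case (a)}
Here $s=0$ and $\xi_i$ is a function of $y_i$, so no conditioning is needed. Linear and centred quadratic forms in $\xi_i$ are uncorrelated. We therefore regress the quadratic part of \eqref{eq:score} on the score for $\sigma^2$, and the linear part on the score for $\beta$. With $W_i=D_i^tD_i$, this gives
\[
\frac{2\sigma^4}{N}\Phi[u,v]=\avg(u^tW_iv)^2-\frac{(u^t\bar Wu)(v^t\bar Wv)}{\bar J}+\frac{\sigma^2}{2}\avg h_i(u)^th_i(v).
\]
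After normalization, the last term is at least $-\frac12\sigma^2\kappa^2|u|^2|v|^2$ by the Cauchy--Schwarz inequality. The result follows from \eqref{eq:jensen}.

\paragraph{Case (b)}
The score for $\beta$ is uncorrelated with the covariance scores. Represent a perturbation $(A_i)_i$ of the matrices $V_i$ by $(M_i)_i=(V_i^{-1/2}A_iV_i^{-1/2})_i$. The information is then $N/2$ times the inner product $\avg\tr(M_iM_i')$.

The tested direction $uu^t$ is represented by $\mu_u=(a_ia_i^t)_i$, where $a_i=V_i^{-1/2}Z_{i2}u$. Put $W_i=Z_{i2}^tV_i^{-1}Z_{i2}$, and let $\Pi$ be the orthogonal projection on the span of the other covariance directions. Then
\[
\frac2N\Phi[u,v]=\avg(u^tW_iv)^2-\ip{\Pi\mu_u}{\Pi\mu_v}.
\]
Put $P_i^\perp=I-P_i$. The matrix $V_i$ commutes with $P_i$ and equals $\sigma^2I$ on the range of $P_i^\perp$. So the directions of $\Gamma_1$, $\Gamma_{12}$ and $\sigma^2$ all lie in the subspace
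\[
\bigl\{(M_i)_i:\ P_i^\perp M_iP_i^\perp=\lambda P_i^\perp\text{ for all $i$, for some }\lambda\in\R\bigr\}.
\]
Projecting on this larger subspace gives
\[
|\Pi\mu_u|^2\le\avg\bigl(|a_i|^4-|P_i^\perp a_i|^4\bigr)+\frac{(\avg|P_i^\perp a_i|^2)^2}{\bar J-s}.
\]
We have $|a_i|^4-|P_i^\perp a_i|^4\le2|a_i|^2|P_ia_i|^2$ and $|P_ia_i|^2\le\eta\,u^t\bar Wu$. Hence $|\Pi\mu_u|^2\le c\,(u^t\bar Wu)^2$. The Cauchy--Schwarz inequality and \eqref{eq:jensen} conclude.

\paragraph{Case (c)}
Let $P_i$ now be the projection on the columns of $D_{i1}$, and put $P_i^\perp=I-P_i$ and $\xi_i^\perp=P_i^\perp\xi_i$. Write $U=\varphi_{i1}$. We first show that, for every square-integrable $f(U,\xi_i)$,
\begin{equation}\label{eq:laplace}
E[f\mid y_i]\longrightarrow E[f\mid U,\xi_i^\perp]\quad\text{in $L^2$ as }\sigma\to0.
\end{equation}
Conditional expectations are contractions of $L^2$, so we may take $f$ bounded and continuous. By Bayes' formula, $E[f\mid y_i]$ is the mean of $f(w,(y_i-g_i(w))/\sigma)$ under a density in $w$. This density is proportional to the Gaussian density of $U$ at $w$ times $\exp\{-|y_i-g_i(w)|^2/(2\sigma^2)\}$.

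Fix $(U,\xi_i)$ outside a null set, so that $y_i=g_i(U)+\sigma\xi_i$. By the rank assumption there are $\delta,c_0>0$ such that $|g_i(w)-g_i(U)|\ge c_0|w-U|$ for $|w-U|\le\delta$. By the separation assumption, the region $|w-U|>\delta$ contributes $o(\sigma^s)$ to the unnormalized integrals. In the remaining region, substitute $w=U+\sigma z$ and use dominated convergence. This gives
\[
E[f\mid y_i]\longrightarrow
\frac{\int f(U,\xi_i-D_{i1}z)\exp(-|\xi_i-D_{i1}z|^2/2)\,dz}{\int\exp(-|\xi_i-D_{i1}z|^2/2)\,dz}
=E[f\mid U,\xi_i^\perp]
\]
almost surely. Since $f$ is bounded, \eqref{eq:laplace} follows.

By \eqref{eq:laplace}, $2\sigma^2$ times the tested score converges in $L^2$ to
\[
(u^tD_{i2}^t\xi_i^\perp)^2-|P_i^\perp D_{i2}u|^2.
\]
The rescaled score for $\sigma^2$ converges to $|\xi_i^\perp|^2-(J_i-s)$. The other rescaled scores converge to functions of $U$, or to linear forms in $\xi_i^\perp$ with coefficients depending on $U$. These are uncorrelated with the first two limits.

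After summation over $i$, the limits of the untested scores are linearly independent. Indeed, the three groups just described are mutually orthogonal. The limit for $\sigma^2$ is nonzero because $\bar J>s$, and the Gaussian scores of $U$ are independent as functions. The limits for $(\beta_2,\Gamma_{12})$ are linearly independent because $P_i^\perp D_{i2}$ has rank $r$ almost surely for some $i$.

The regression residuals therefore converge. With $W_i=D_{i2}^tP_i^\perp D_{i2}$, we obtain
\[
\frac{2\sigma^4}{N}\Phi[u,v]\longrightarrow\avg E(u^tW_iv)^2-\frac{(u^t\bar Wu)(v^t\bar Wv)}{\bar J-s}.
\]
By \eqref{eq:jensen}, the limit satisfies \eqref{eq:order} with the stated $c$.

It remains to check that the limit is positive definite. Its quadratic form at $\Delta$ is
\[
\min_{\lambda\in\R}\ \avg E\bigl|P_i^\perp D_{i2}\Delta D_{i2}^tP_i^\perp-\lambda P_i^\perp\bigr|^2.
\]
Suppose that this vanishes. Some individual has $J_i-s>r$, so a comparison of ranks gives $\lambda=0$. The individual for which $D_i$ has rank $p$ then gives $\Delta=0$. \hfill$\square$

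\subsection{Proofs of Corollaries \ref{cor:balanced} and \ref{cor:crossed}}

For Corollary~\ref{cor:balanced}, we have $\eta=0$ in Proposition~\ref{prop:models}(b), and $r/(\bar J-s)<1$ because $\bar J>p$. Theorem~\ref{th:main} gives the bound. For a balanced orthogonal design, $W_i=\sigma^{-2}I_r$, so \eqref{eq:jensen} is an equality. Moreover $(P_i^\perp)_i$ is a linear combination of the direction of $\sigma^2$ and the direction $I_s$ of $\Gamma_1$. Hence $\Pi\mu_u$ is the projection of $\mu_u$ on $(P_i^\perp)_i$, and \eqref{eq:order} is an equality.

For Corollary~\ref{cor:crossed}, normalize so that $\sum_iZ_{ki}^tZ_{ki}=\sqrt{N_k}\,I_{r_k}$. For $u$ in block $k$ and $v$ in block $k'$, regression on the score for $\sigma^2$ gives
\[
2\sigma^4\,\Phi[u,v]=\sum_{i,i'}(u^tZ_{ki}^tZ_{k'i'}v)^2-\frac{\sqrt{N_kN_{k'}}}{n}\,|u|^2|v|^2.
\]
If $k\ne k'$, the sum is nonnegative. If $k=k'$, its terms with $i=i'$ add up to at least $(u^tv)^2$, by the Cauchy--Schwarz inequality. Thus \eqref{eq:order} holds with the stated $b$, and $|b|^2=\sum_kr_kN_k/n<1$. \hfill$\square$

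\end{document}
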